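\documentclass[reqno]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theoremA}{Theorem A}

\newcommand{\Tau}{\mathcal{T}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\I}{\mathcal{I}}
\renewcommand{\H}{\mathcal{H}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\p}{\varphi}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\allowdisplaybreaks
\numberwithin{equation}{section}

\begin{document}

\title[]{Convergence of Interpolation Formulas with Derivatives in Arbitrary de Branges Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
F. Gon\c{c}alves extended Vaaler's interpolation formula with derivatives to de Branges spaces that are closed under differentiation and whose phase derivative is bounded below at the nodes. We prove that, after a grouping of terms, the formula holds in every $L^p$ de Branges space, for $0<p<\infty$, for any number of derivatives, and for all the standard sets of nodes with at most one exception. For $p=2$ and one derivative we give necessary and sufficient conditions for the formula to hold, with or without grouping. For every $p$ we find the exact rate at which a bounded phase derivative may decay at the nodes if no grouping is allowed.
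\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
Let $0<p<\infty$. An entire function $F(z)$ of exponential type at most $2\pi$ whose restriction to $\R$ lies in $L^p$ is determined by the numbers $F(n)$ and $F'(n)$, $n\in\Z$. Indeed, by a theorem of J. Vaaler \cite[Theorem 9]{V},
\begin{equation}\label{vaaler}
F(z)=\frac{\sin^2(\pi z)}{\pi^2}\sum_{n\in\Z}\bigg\{\frac{F(n)}{(z-n)^2}+\frac{F'(n)}{z-n}\bigg\}
\end{equation}
locally uniformly in $\C$. This identity is a basic tool in one-sided band-limited approximation. Motivated by weighted problems of this kind, F. Gon\c{c}alves \cite{G} extended it to a class of de Branges spaces, and the subject was developed further by Gon\c{c}alves and F. Littmann \cite{GL,GL2}.

In all these works the space is assumed to be close, in some sense, to a Paley--Wiener space. The formula without derivatives needs no such assumption: by \cite[Theorem 22]{dB} it holds in every Hilbert de Branges space, for all members but at most one of a natural family of sets of nodes. Here we determine to what extent the same is true when derivatives are present.

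\subsection{De Branges Spaces}
Let $\U$ be the open upper half-plane, let $H^p(\U)$ be its Hardy space, and write $F^*(z)=\overline{F(\bar z)}$. Throughout the paper $E(z)$ is a \emph{Hermite--Biehler function without real zeros}. That is, $E$ is entire, does not vanish on $\R$, and $\Theta=E^*/E$ satisfies $|\Theta|<1$ in $\U$. For $0<p<\infty$ the space $\H^p(E)$ consists of the entire functions $F$ such that $F/E$ and $F^*/E$ lie in $H^p(\U)$, and $\|F\|_{E,p}=\|F/E\|_{L^p(\R)}$. Since $|F|^p$ is subharmonic, convergence in this (quasi-)norm implies locally uniform convergence, and the space is complete. We write $\H(E)=\H^2(E)$.

For $\alpha\in\R$, real entire functions $A_\alpha$ and $B_\alpha$ are defined by $e^{i\alpha}E=A_\alpha-iB_\alpha$, and we put $A=A_0$, $B=B_0$. The reproducing kernel of $\H(E)$ is
\begin{equation}\label{kernel}
K(w,z)=\frac{B(z)A(\bar w)-A(z)B(\bar w)}{\pi(z-\bar w)},
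\end{equation}
and that of $\H(E^2)$ will be denoted by $K_2(w,z)$. The phase $\p$ is a smooth function with $e^{i\p(x)}E(x)\in\R$ for real $x$, and $\p'>0$. The zeros of $B_\alpha$ are simple and form the set of \emph{nodes}
$$
\Tau(\alpha)=\{t\in\R:\ \p(t)\equiv\alpha \ (\mathrm{mod}\ \pi)\}.
$$

Let $\nu\ge2$ be an integer. Given $F\in\H^p(E^\nu)$, put $h=F/B_\alpha^\nu$ and let $h_t$ be the principal part of $h$ at the node $t$. It depends on $F$ only through $F(t),\dots,F^{(\nu-1)}(t)$. For $\nu=2$,
$$
h_t(z)=\frac{F(t)}{B_\alpha'(t)^2(z-t)^2}+\frac{F'(t)B_\alpha'(t)-F(t)B_\alpha''(t)}{B_\alpha'(t)^3(z-t)}.
$$
The analogue of \eqref{vaaler} is
\begin{equation}\label{formula}
F(z)=B_\alpha(z)^\nu\sum_{t\in\Tau(\alpha)}h_t(z).
\end{equation}
For a finite set $S$ of nodes we write $\I_SF=B_\alpha^\nu\sum_{t\in S}h_t$, and $\I_RF$ stands for the sum over $|t|\le R$. We say that the series converges \emph{absolutely} if $\sum_t\max_{|z|\le r}|B_\alpha^\nu h_t|<\infty$ for every $r$.

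\subsection{Main Results}
Our starting point is the following result, \cite[Theorem 1]{G}.

\begin{theoremA}
Let $\nu=2$. Assume that $\H(E^2)$ is closed under differentiation, that $A_\alpha B_\alpha\notin\H(E^2)$ and that $\inf_{\Tau(\alpha)}\p'>0$. Then \eqref{formula} holds locally uniformly for all $F\in\H^p(E^2)$ when $1\le p\le2$, and also when $2<p<\infty$ provided that $\Theta$ has negative mean type.
\end{theoremA}

Gon\c{c}alves and Littmann \cite{GL} showed that the first hypothesis is equivalent to $E'/E\in H^\infty(\U)$. For $p=2$ they removed the second hypothesis, treated all $\nu\geq 2$, and proved that the third is necessary for the associated frame inequality. They also obtained partial results for $p\neq2$, and in \cite{GL2} they considered $1<p<\infty$ when $\p'$ is bounded above and below on $\R$.

We call $\alpha$ \emph{exceptional} if $\Theta(iy)\to e^{2i\alpha}$ as $y\to+\infty$. Clearly there is at most one exceptional $\alpha$ modulo $\pi$. Our first result has no hypothesis on $E$.

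\begin{theorem}\label{thm-all}
If $\alpha$ is not exceptional, there is a sequence $R_k\to\infty$, depending only on $E$ and $\alpha$, such that $\I_{R_k}F\to F$ locally uniformly in $\C$ for every $\nu\ge2$, every $p\in[1,\infty)$ and every $F\in\H^p(E^\nu)$. For $p\in(0,1)$ the same holds along a sequence that may also depend on $F$.
\end{theorem}

In the Hilbert space $\H(E^2)$ we can say exactly when the formula holds, for any $\alpha$ and any order of summation. An \emph{exhaustion} is an increasing sequence of finite sets with union $\Tau(\alpha)$. Put $\mu_t=1/\p'(t)$ and, for a finite set $S$ of nodes with complement $S'=\Tau(\alpha)\setminus S$,
$$
Q(S)=\sum_{t\in S}\mu_t\bigg|\sum_{s\in S'}\frac{\mu_s}{(s-i)(s-t)}\bigg|^2+\sum_{s\in S'}\mu_s\bigg|\sum_{t\in S}\frac{\mu_t}{(t-i)(t-s)}\bigg|^2 .
$$

\begin{theorem}\label{thm-iff}
Let $\nu=2$ and $\alpha\in\R$.
\begin{enumerate}
\item An exhaustion $(S_k)$ satisfies $\I_{S_k}F\to F$ locally uniformly for all $F\in\H(E^2)$ if and only if $B_\alpha\notin\H(E)$ and $\sup_kQ(S_k)<\infty$.
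\item Such an exhaustion exists if and only if
\begin{equation}\label{liminf}
\liminf_{y\to+\infty}\frac{K_2(iy,iy)}{|B_\alpha(iy)|^4}<\infty.
\end{equation}
In that case one can take $S_k=\Tau(\alpha)\cap[-R_k,R_k]$ for some $R_k\to\infty$.
\end{enumerate}
\end{theorem}

\noindent{\it Remark:} The exception in Theorem \ref{thm-all} cannot be avoided. In \S\ref{sec-exc} we give a function $E$ that satisfies the first two hypotheses of Theorem A but not \eqref{liminf}.
\smallskip

We now turn to convergence without grouping. For a node $t$ let $d_t$ be its distance to the nearest zero of $A_\alpha$, and put
$$
\rho_t=1+\frac{1}{\p'(t)\,d_t},\qquad
\sigma=\sigma(p,\nu)=\begin{cases}
\nu+1-1/p, & 0<p\le1,\\
(\nu-1)p+1, & 1\le p\le2,\\
\nu p-1, & 2\le p<\infty.
\end{cases}
$$
Note that $\sigma$ is strictly increasing in $p$, and that $\sigma>1$ exactly when $p>1/\nu$. Inequalities imposed at the nodes are always allowed to fail at finitely many of them.

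\begin{theorem}\label{thm-plain}
Let $\nu\ge2$, $B_\alpha\notin\H(E)$ and $F\in\H^p(E^\nu)$.
\begin{enumerate}
\item If $1<p<\infty$ and $\rho_t\ll|t|^\kappa$ with $0<\kappa\le1/\sigma$, then $\I_RF\to F$ locally uniformly as $R\to\infty$. If $\kappa<1/\sigma$ the series converges absolutely.
\item If $0<p\le1$ and $\rho_t^\nu d_t^{1-1/p}\ll|t|$, then \eqref{formula} holds with absolute convergence.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor}
Let $\nu\ge2$, let $\p'$ be bounded on $\R$ and let $B_\alpha\notin\H(E)$. Suppose either that $0<p\le1/\nu$, or that $1/\nu<p<\infty$ and
$$
\p'(t)\gg|t|^{-\gamma}\quad\text{on }\Tau(\alpha),\qquad\text{where }0\le\gamma\le2/\sigma.
$$
Then $\I_RF\to F$ locally uniformly for every $F\in\H^p(E^\nu)$. The series converges absolutely if $p\le1$ or $\gamma<2/\sigma$.
\end{corollary}

\noindent{\it Remark:} The hypotheses of Theorem A imply that $\p'$ is bounded \cite[Proposition 6]{G} and that $B_\alpha\notin\H(E)$. Hence the case $\nu=2$, $\gamma=0$ already contains Theorem A, in Vaaler's full range $0<p<\infty$ and with no condition on the mean type. For $p=\nu=2$ the lower bound on $\p'$ is relaxed to $\p'(t)\gg|t|^{-2/3}$. Theorem \ref{thm-plain} does not need $\p'$ to be bounded. By \eqref{rho-phi} below, it applies for all $p\ge1$ as soon as $B_\alpha\notin\H(E)$ and $\p'$ takes comparable values at adjacent zeros of $A_\alpha$ and $B_\alpha$.
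\smallskip

For every $p$ and $\nu$ these rates are optimal up to a constant factor.

\begin{theorem}\label{thm-sharp}
Let $\nu\ge2$, $1/\nu<p<\infty$, and let $\omega:[0,\infty)\to[1,\infty)$ tend to infinity. There is a function $E$ such that $\H(E^2)$ is closed under differentiation, $\p'$ is bounded, $AB\notin\H(E^2)$ and
$$
\p'(t)\gg\frac{|t|^{-2/\sigma}}{\omega(|t|)}\quad\text{on }\Tau(0),
$$
while for $\alpha=0$ and each $z_0\in\C\setminus\Tau(0)$ there is $F\in\H^p(E^\nu)$ with $\sup_R|\I_RF(z_0)|=\infty$.
\end{theorem}

\noindent{\it Remark:} By \eqref{rho-mu} below, the same examples show that no unbounded factor tending to infinity can be inserted in the critical hypotheses of Theorem \ref{thm-plain}. For $(p,\nu)\ne(2,2)$ our conditions are sharp in this sense only: we do not obtain a necessary and sufficient condition for each individual $E$. Convergence in norm is not considered here.
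\smallskip

The proof in \cite{G} rests on Hilbert-type inequalities. We use instead Cauchy's classical contour method for partial fraction expansions. The contours are chosen with the help of the Kolmogorov--Smirnov theorem, and the sharp exponents come from comparing $E$ with $A-i\lambda B$. The idea of obtaining $L^p$ estimates in these spaces by interpolating between a weak type inequality and an $L^2$ identity is familiar from A. B. Aleksandrov's work on Clark measures \cite{Al}. Summation methods for Lagrange series in Paley--Wiener spaces were studied by Yu. Belov and Yu. Lyubarskii \cite{BL}.

\subsection{Organization of the Paper}
Section \ref{sec-general} contains the basic estimates and the proofs of Theorems \ref{thm-all} and \ref{thm-iff}. Theorem \ref{thm-plain} and Corollary \ref{cor} are proved in Section \ref{sec-plain}. The examples, including Theorem \ref{thm-sharp}, are in Section \ref{sec-ex}.

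\subsection{Notation Remark}
We write $X\ll Y$ if $X\le CY$, and $X\simeq Y$ if $X\ll Y\ll X$. The constant may depend on $E,\alpha,p,\nu$, on the constants in the hypotheses and on a fixed compact set in which $z$ varies, but not on $F$. We abbreviate $\|F\|=\|F\|_{E^\nu,p}$, and $p'$ is the exponent conjugate to $p$. Replacing $E$ by $e^{i\alpha}E$, we assume from now on that $\alpha=0$, and we write $\Tau=\Tau(0)$.

\section{Interpolation Formulas in Arbitrary de Branges Spaces}\label{sec-general}

\subsection{Preliminary Results}
We use the following standard facts. For (F1)--(F3) see \cite{Gar}, and for (F4) see \cite[Section 2]{GL2} and \cite[Lemma 4.1]{Bar}.
\begin{enumerate}
\item[(F1)] If $f\in H^p(\U)$, $0<p<\infty$, then $x\mapsto\sup_{y>0}|f(x+iy)|$ has $L^p$ norm $\ll\|f\|_p$, and $\sup_x|f(x+iy)|=o(y^{-1/p})$ as $y\to\infty$. Also $\|f\|_{L^p(\tau)}\ll\|f\|_p$ for every Carleson measure $\tau$, with a constant depending only on $p$ and the Carleson constant.
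\item[(F2)] The Riesz projection $P_+$ is bounded on $L^p(\R)$ for $1<p<\infty$ and is of weak type $(1,1)$.
\item[(F3)] (Kolmogorov--Smirnov) If $f:\U\to\U$ is analytic and $f(i)=i$, then the $H^{1/2}(\U)$ norm of $f(w)/(w+i)^4$ is bounded by an absolute constant.
\item[(F4)] For $1<p<\infty$, the operator $P\phi=P_+\phi-\Theta^\nu P_+(\overline{\Theta}{}^\nu\phi)$ is a projection of $L^p(\R)$ onto $E^{-\nu}\H^p(E^\nu)$, and it is orthogonal for $p=2$. Moreover, $E^{-\nu}\H(E^\nu)$ is the orthogonal sum of the spaces $\Theta^jE^{-1}\H(E)$, $0\le j<\nu$.
\end{enumerate}

Let $m=-A/B$. Then $E=-B(m+i)$ and $E^*=-B(m-i)$, so $m$ maps $\U$ into itself. On the real line $m=-\cot\p$. Hence
\begin{equation}\label{herglotz}
m(z)=b_0+bz+\sum_{t\in\Tau}\mu_t\bigg(\frac1{t-z}-\frac{t}{1+t^2}\bigg),\qquad b_0\in\R,\quad b\ge0,\quad\sum_{t\in\Tau}\frac{\mu_t}{1+t^2}<\infty.
\end{equation}
By \eqref{kernel},
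$$
K(w,z)=\frac{B(z)B(\bar w)}{\pi}\bigg(b+\sum_{t\in\Tau}\frac{\mu_t}{(t-z)(t-\bar w)}\bigg).
$$
Thus $B\notin\H(E)$ if and only if $b=0$. In this case (see \cite[Theorem 22]{dB}) the space $\H(E)$ consists of the functions $Bg$ with
\begin{equation}\label{cauchy}
g(z)=\sum_{t\in\Tau}\frac{a_t\mu_t}{t-z},\qquad \|Bg\|_{E,2}^2=\pi\sum_{t\in\Tau}|a_t|^2\mu_t<\infty.
\end{equation}
We put
$$
M(y)=|m(iy)+i|=\frac{2}{|1-\Theta(iy)|}\ge1,
$$
so that $\alpha=0$ is exceptional if and only if $M(y)\to\infty$.

For $\lambda\ge1$ let $E_\lambda=A-i\lambda B=-B(m+i\lambda)$. This is again a Hermite--Biehler function, and $|E|\le|E_\lambda|\le\lambda|E|$ in $\overline\U$. Given $F\in\H^p(E^\nu)$, the functions $F/E_\lambda^\nu$ and $F^*/E_\lambda^\nu$ therefore lie in $H^p(\U)$. We set
$$
f_\lambda(w)=\frac{|F(w)|+|F^*(w)|}{|E_\lambda(w)|^\nu},\qquad N_\lambda(x)=\sup_{y>0}f_\lambda(x+iy),
$$
and note that
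\begin{equation}\label{h-f}
|h(w)|+|h(\bar w)|=|m(w)+i\lambda|^\nu f_\lambda(w)\qquad(w\in\U).
\end{equation}

\begin{lemma}\label{lem-scale}
Let $1\le p<\infty$ and $\theta=\min\{1/p,1-1/p\}$, so that $(\nu-\theta)p=\sigma$. Then
$$
\|F/E_\lambda^\nu\|_p\ll\lambda^{-\theta}\|F\|\qquad(F\in\H^p(E^\nu),\ \lambda\ge1).
$$
\end{lemma}

\begin{proof}
The case $p=1$ is trivial. The reproducing kernel of $\H(E_\lambda)$ is $\lambda K(w,z)$, and therefore $\|G/E_\lambda\|_2=\lambda^{-1/2}\|G/E\|_2$ for $G\in\H(E)$. By the orthogonal decomposition in (F4), the operator $T\phi=(E/E_\lambda)P\phi$ has norm at most $(\nu/\lambda)^{1/2}$ on $L^2(\R)$. The same is true of its adjoint $T^*\phi=P\big(\overline{E/E_\lambda}\,\phi\big)$. By (F2) both operators are of weak type $(1,1)$ with absolute constants.

By the Marcinkiewicz theorem, the norms of $T$ and $T^*$ on $L^q(\R)$, $1<q\le2$, are $\ll(\lambda^{-1/2})^{2/q'}=\lambda^{-1/q'}$. Using this for $T$ when $p\le2$, and for $T^*$ with $q=p'$ when $p>2$, we get $\|T\|_{L^p\to L^p}\ll\lambda^{-\theta}$. Finally, $|F/E_\lambda^\nu|\le|T(F/E^\nu)|$ on $\R$.
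\end{proof}

Let $\Gamma_R$ be the part of the boundary of the square $\{|\re w|\le R,\ |\im w|\le R\}$ that lies in $\U$.

\begin{lemma}\label{lem-contour}
There is an absolute constant $C$ with the following property. For each $y>0$ there is a set $\Omega_y\subset[y,2y]$ of measure at least $y/2$ such that, for $R\in\Omega_y$, the points $\pm R$ are not nodes and
$$
|m(w)-m(iy)|\le C\im m(iy)\qquad(w\in\Gamma_R).
$$
\end{lemma}

\begin{proof}
The function $f(w)=(m(yw)-\re m(iy))/\im m(iy)$ maps $\U$ into itself and fixes $i$. By (F3) and (F1), the function $x\mapsto\sup_{0<v\le2}|f(x+iv)|$ has $L^{1/2}[-2,2]$ norm bounded by an absolute constant. By Chebyshev's inequality, $|f|$ is bounded by an absolute constant on both vertical sides of $\Gamma_r$, for all $r$ in a subset of $[1,2]$ of measure at least $1/2$. The horizontal side lies in a fixed compact subset of $\U$, where the Schwarz lemma bounds $|f|$. We rescale and discard the finitely many $R$ for which $R$ or $-R$ is a node.
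\end{proof}

Write $e_R=h-\sum_{|t|\le R}h_t$. This function is analytic in $|z|<R$, and $F-\I_RF=B^\nu e_R$. If $\pm R\notin\Tau$ and $|z|\le R/2$, the residue theorem expresses $e_R(z)$ as the integral of $h(w)/(2\pi i(w-z))$ over the boundary of the square. Hence
\begin{equation}\label{error}
|e_R(z)|\le\frac1R\int_{\Gamma_R}\big(|h(w)|+|h(\bar w)|\big)\,|\d w|.
\end{equation}

\begin{lemma}\label{lem-error}
Let $F\in\H^p(E^\nu)$.
\begin{enumerate}
\item If $1\le p<\infty$, then $\max_{|z|\le y/2}|e_R(z)|\ll\big(M(y)^\sigma/y\big)^{1/p}\|F\|$ for all $y>0$ and $R\in\Omega_y$.
\item If $0<p<\infty$, one can choose $R=R(y,F)\in\Omega_y$ so that $\max_{|z|\le y/2}|e_R(z)|=o\big(M(y)^\nu y^{-1/p}\big)$ as $y\to\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $1\le\lambda\le M(y)$ and $R\in\Omega_y$. By Lemma \ref{lem-contour}, $|m+i\lambda|\ll M(y)$ on $\Gamma_R$. So \eqref{h-f} and \eqref{error} give
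$$
|e_R(z)|\ll\frac{M(y)^\nu}{y}\int_{\Gamma_R}f_\lambda(w)\,|\d w|.
$$
Arc length on $\Gamma_R$ is a Carleson measure with an absolute constant. If $p\geq 1$, then H\"older's inequality, (F1) and Lemma \ref{lem-scale} show that the integral is $\ll y^{1-1/p}\lambda^{-\theta}\|F\|$. The choice $\lambda=M(y)$ proves (1).

For (2) take $\lambda=1$ and choose $R\in\Omega_y$ with
$$
N_1(R)^p+N_1(-R)^p\le\frac2y\int_{|x|\ge y}N_1(x)^p\,\d x=o(1/y).
$$
Then $f_1=o(y^{-1/p})$ on the vertical sides of $\Gamma_R$. By (F1) the same holds on the horizontal side.
\end{proof}

\subsection{Proof of Theorem \ref{thm-all}}
Since $\alpha=0$ is not exceptional, there are $y_k\to\infty$ with $M(y_k)$ bounded. For $p\ge1$ fix any $R_k\in\Omega_{y_k}$. By Lemma \ref{lem-error}(1) we have $|F-\I_{R_k}F|\ll R_k^{-1/p}\|F\|$ on each compact set, for large $k$. For $p<1$ use the radii given by Lemma \ref{lem-error}(2). \qed

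\subsection{Proof of Theorem \ref{thm-iff}}
If $B\in\H(E)$, then $F=B^2$ belongs to $\H(E^2)$ and all its $h_t$ vanish, so no exhaustion works. We also have
\begin{equation}\label{K2}
\frac{K_2(w,w)}{|B(w)|^4}=\frac{|m(w)+i|^4-|m(w)-i|^4}{4\pi\im w}\simeq|m(w)+i|^2\,\frac{\im m(w)}{\im w}\qquad(w\in\U),
\end{equation}
so \eqref{liminf} fails if $b>0$. Hence we may assume that $b=0$.
\smallskip

\noindent{\it Step 1. A formula for the error.}
By (F4), the map $(G_1,G_2)\mapsto -AG_1+BG_2$ is an isomorphism of $\H(E)\times\H(E)$ onto $\H(E^2)$. So the functions $h=F/B^2$ are exactly the functions $h=mg+u$ with $g$ and $u$ of the form \eqref{cauchy}. Let $a=(a_t)\in\ell^2(\mu)$ be the coefficients of $g$. For $Y\subset\Tau$ let $g_Y$ and $u_Y$ be the corresponding sums restricted to $Y$, and for $z\notin\Tau$ put
$$
q^z_Y(\zeta)=\sum_{t\in Y}\frac{\mu_t}{(t-z)(t-\zeta)}.
$$
By \eqref{herglotz},
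$$
h(\zeta)=(\zeta-z)q^z_\Tau(\zeta)g(\zeta)+m(z)g(\zeta)+u(\zeta).
$$
Now $h_t(z)$ is the residue of $h(\zeta)/(z-\zeta)$ at $\zeta=t$. If $S$ is finite, the rational function $q^z_Sg_S$ is $O(|\zeta|^{-2})$ at infinity, so its residues add up to zero. The sum of the residues of $q_\Tau^zg$ over $S$ therefore comes only from $q^z_Sg_{S'}+q^z_{S'}g_S$, and it equals
$$
\Lambda^z_S(a)=\sum_{s\in S'}a_s\mu_s\,q^z_S(s)-\sum_{t\in S}a_t\mu_t\,q^z_{S'}(t).
$$
We conclude that
\begin{equation}\label{error2}
h(z)-\sum_{t\in S}h_t(z)=\Lambda_S^z(a)+m(z)g_{S'}(z)+u_{S'}(z).
\end{equation}
On compact subsets of $\C\setminus\Tau$, the last two terms are $\ll\|F\|$ and tend to zero uniformly along any exhaustion. The functional $\Lambda_S^i$ on $\ell^2(\mu)$ has norm $Q(S)^{1/2}$.
\smallskip

\noindent{\it Step 2. Proof of {\rm(1)}.}
If $\I_{S_k}F(i)\to F(i)$ for all $F$, then $Q(S_k)$ is bounded, by \eqref{error2} and the Banach--Steinhaus theorem.

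Conversely, suppose that $Q(S_k)$ is bounded, and let $z$ vary in a compact subset of $\C\setminus\Tau$. The identity
$$
(\zeta-z)q_Y^z(\zeta)=(\zeta-i)q_Y^i(\zeta)+(i-z)q_Y^z(i)
$$
gives $|q_Y^z(\zeta)|\ll|q^i_Y(\zeta)|+|\zeta-i|^{-1}$ for $\zeta\in\Tau\setminus Y$, uniformly in $Y$. Hence the norms of the functionals $\Lambda^z_{S_k}$ are uniformly bounded. If $a$ has finite support, then for large $k$ we have $\Lambda_{S_k}^z(a)=-\sum_ta_t\mu_tq^z_{S_k'}(t)$, which tends to zero uniformly in $z$. By density the same limit holds for all $a\in\ell^2(\mu)$. Thus $\I_{S_k}F\to F$ locally uniformly in $\C\setminus\Tau$, and by the maximum principle in $\C$.
\smallskip

\noindent{\it Step 3. Sufficiency of \eqref{liminf}.}
By \eqref{K2} there are $y_k\geq 2$ with $y_{k+1}>2y_k$ and $M(y_k)^2\im m(iy_k)\ll y_k$. Take $R_k\in\Omega_{y_k}$. On $\Gamma_{R_k}$, Lemma \ref{lem-contour} gives $|m+i|\ll M(y_k)$ and $\im m\ll\im m(iy_k)$. Therefore, on this curve,
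$$
|h(w)|+|h(\bar w)|\le\frac{2K_2(w,w)^{1/2}}{|B(w)|^2}\|F\|\ll\Big(\frac{y_k}{\im w}\Big)^{1/2}\|F\|.
$$
By \eqref{error}, $|e_{R_k}(i)|\ll\|F\|$. By \eqref{error2}, the numbers $Q(\Tau\cap[-R_k,R_k])$ are bounded, and (1) applies.
\smallskip

\noindent{\it Step 4. Necessity of \eqref{liminf}.}
Let $S$ be finite and let $w=iy$ with $y>1$. Put
$$
m_1(y)=(w-i)q^i_S(w),\qquad m_2(y)=(w-i)q^i_{S'}(w),
$$
so that $m_1(y)+m_2(y)=m(iy)-m(i)$. We test $\Lambda_S^i$ on the sequence given by $a_t=-1/(t-w)$ on $S$ and $a_s=1/(s-w)$ on $S'$. Its squared norm is $\im m(iy)/y$, and
$$
\Lambda_S^i(a)=\sum_{t\in S}\sum_{s\in S'}\frac{\mu_t\mu_s}{s-t}\bigg\{\frac1{(t-w)(s-i)}-\frac1{(s-w)(t-i)}\bigg\}=(w-i)\,q^i_S(w)\,q^i_{S'}(w).
$$
Since $|w-i|\le y$, it follows that
\begin{equation}\label{product}
|m_1(y)m_2(y)|^2\le Q(S)\,y\im m(iy).
\end{equation}

Suppose now that $Q(S_k)\le Q_0$ along an exhaustion and that \eqref{liminf} fails. Then $M(y)^2\im m(iy)/y\to\infty$. Since $\im m(iy)/y$ is bounded for $y\geq 1$, also $M(y)\to\infty$. Fix $y_0>1$ such that
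\begin{equation}\label{y0}
M(y)^2\im m(iy)>64\,Q_0\,y\quad\text{and}\quad M(y)\ge4|m(i)+i|\qquad(y\ge y_0).
\end{equation}
Take $S=S_k$ with $k$ so large that $|m_2(y_0)|<\frac12\im m(iy_0)$. As $S$ is finite, $m_1$ is bounded. So for large $y$ we have $|m_2(y)|>\frac12M(y)\ge\frac12\im m(iy)$. By continuity, there is $y>y_0$ with $|m_2(y)|=\frac12\im m(iy)$. At this point
$$
|m_1(y)|\ge M(y)-|m(i)+i|-|m_2(y)|\ge\tfrac14M(y).
$$
Then \eqref{product} gives $M(y)^2\im m(iy)\le64\,Q_0\,y$, which contradicts \eqref{y0}. \qed

\section{Convergence Without Grouping}\label{sec-plain}

\subsection{Preliminaries}
In this section $B\notin\H(E)$, that is, $b=0$. If $\Tau$ is finite, then $M(y)$ stays bounded as $y\to\infty$ and \eqref{formula} follows from Theorem \ref{thm-all}. So we assume that $\Tau$ is infinite. The zeros of $A$ and $B$ interlace. Hence the intervals $J_t=(t-d_t/2,t+d_t/2)$ are disjoint, and
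\begin{equation}\label{sum-d}
d_t\ll1+|t|,\qquad\sum_{|t|\le y}d_t\ll y\quad(y\ge1).
\end{equation}

\begin{lemma}\label{lem-M}
If $\rho_t\ll|t|^\kappa$ with $0<\kappa<1$, then $M(y)\ll y^\kappa$ for $y\ge1$.
\end{lemma}

\begin{proof}
Since $\mu_t\le\rho_td_t$, \eqref{sum-d} gives $\sum_{|t|\le2^j}\mu_t\ll2^{j(1+\kappa)}$. By \eqref{herglotz},
\[
|m(iy)|\le|b_0|+\sum_{t\in\Tau}\frac{\mu_t\,y}{|t-iy|\,|t-i|}\ll\sum_{j\ge0}\frac{2^{j\kappa}y}{2^j+y}\ll y^\kappa.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem-term}
Let $0<p<\infty$ and $r>0$. For all nodes $t$ outside a finite set depending only on $E$ and $r$, all $\lambda\ge1$ and all $F\in\H^p(E^\nu)$,
$$
\max_{|z|\le r}|h_t(z)|\ll\frac{(\rho_t+\lambda)^\nu\,d_t^{1-1/p}}{|t|}\,\|N_\lambda\|_{L^p(J_t)}.
$$
\end{lemma}

\begin{proof}
Write $d=d_t$. We may assume that $t$ lies between two consecutive zeros $s_-<s_+$ of $A$. The function $\widetilde m(w)=m(w)-\mu_t/(t-w)$ is increasing on $[s_-,s_+]$, and $\widetilde m(s_\pm)=\mu_t/(s_\pm-t)$. So $|\widetilde m|\le\mu_t/d$ on this interval.

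Let $x=t+d/2$ and $|w-t|\le d/2$. Every node $\tau\ne t$ satisfies $|\tau-t|>d$, and hence $|\tau-x|\le3|\tau-w|$. Therefore
$$
|\widetilde m(w)-\widetilde m(t)|\le\frac d2\sum_{\tau\ne t}\frac{\mu_\tau}{|\tau-t||\tau-w|}\le3\big(\widetilde m(x)-\widetilde m(t)\big)\le\frac{6\mu_t}{d}.
$$
It follows that $|m|\le15\rho_t$ on the annulus $d/8\le|w-t|\le d/2$. By \eqref{h-f}, $|h(w)|\ll(\rho_t+\lambda)^\nu N_\lambda(\re w)$ at the non-real points of this annulus. The sub-mean value inequality for $|h|^p$ on discs of radius $d/8$ now gives
$$
\max_{|w-t|=d/4}|h(w)|\ll(\rho_t+\lambda)^\nu d^{-1/p}\|N_\lambda\|_{L^p(J_t)}.
$$
Since $d\le|t|+O(1)$, for large $|t|$ the circle $|w-t|=d/4$ is at distance $\gg|t|$ from the disc $|z|\le r$, and this disc lies outside the circle. The lemma follows because $h_t(z)$ is the integral of $h(w)/(2\pi i(z-w))$ over the circle.
\end{proof}

\subsection{Proof of Theorem \ref{thm-plain}}
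Fix $r>0$.
\smallskip

\noindent{\it Step 1. The case $p>1$, $\kappa<1/\sigma$.}
We first prove two estimates that are valid for all $0<\kappa\le1/\sigma$. For large $y$ we apply Lemma \ref{lem-term} with $\lambda=y^\kappa$. By H\"older's inequality, \eqref{sum-d}, (F1) and Lemma \ref{lem-scale},
\begin{equation}\label{block}
\sum_{y\le|t|\le2y}\max_{|z|\le r}|h_t(z)|\ll\frac{\lambda^\nu}{y}\,y^{1-1/p}\,\|N_\lambda\|_p\ll\lambda^{\nu-\theta}y^{-1/p}\|F\|=y^{(\kappa\sigma-1)/p}\|F\|.
\end{equation}
By Lemmas \ref{lem-error}(1) and \ref{lem-M}, the same bound holds for $\max_{|z|\le r}|e_R(z)|$ when $R\in\Omega_y\subset[y,2y]$. Adding the two bounds, we get
\begin{equation}\label{all-y}
\max_{|z|\le r}|e_y(z)|\ll y^{(\kappa\sigma-1)/p}\|F\|\qquad\text{for all large }y.
\end{equation}
If $\kappa\sigma<1$, then \eqref{block} gives absolute convergence and \eqref{all-y} shows that the sum is $F$.
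\smallskip

\noindent{\it Step 2. The case $p>1$, $\kappa=1/\sigma$.}
By \eqref{all-y}, the linear maps $F\mapsto e_y$ are uniformly bounded from $\H^p(E^\nu)$ to the continuous functions on $|z|\le r$. Fix $q\in(1,p)$. Then $\kappa<1/\sigma(q,\nu)$, so by Step 1 we have $e_y\to0$ for $F\in\H^q(E^\nu)\cap\H^p(E^\nu)$. By (F4) this subspace contains $E^\nu P(L^q\cap L^p)$, which is dense in $\H^p(E^\nu)$. Hence $e_y\to0$ for every $F\in\H^p(E^\nu)$.
\smallskip

\noindent{\it Step 3. The case $p\le1$.}
Lemma \ref{lem-term} with $\lambda=1$ and the hypothesis give $\max_{|z|\le r}|h_t|\ll\|N_1\|_{L^p(J_t)}$ for large $|t|$. Since $p\le1$,
$$
\sum_t\|N_1\|_{L^p(J_t)}\le\|N_1\|_p<\infty,
$$
so the series converges absolutely. By Lemma \ref{lem-error}(2), its sum is $F$ provided that $M(y)\ll y^{1/(\nu p)}$. If $\nu p\le1$ this holds because $M(y)\ll y$. If $\nu p>1$, the hypothesis and \eqref{sum-d} give $\rho_t^\nu\ll|t|\,d_t^{1/p-1}\ll|t|^{1/p}$, and Lemma \ref{lem-M} applies. \qed

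\subsection{Proof of Corollary \ref{cor}}
Let $s$ be a zero of $A$ with $|s-t|=d_t$. From $m=-\cot\p$ and \eqref{herglotz} we get $\p'(s)=m'(s)\ge\mu_t/d_t^2$. Hence
\begin{equation}\label{rho-phi}
d_t\ge\big(\mu_t/\p'(s)\big)^{1/2},\qquad\rho_t\le1+\big(\p'(s)/\p'(t)\big)^{1/2}.
\end{equation}
If $\p'$ is bounded, then $\mu_t\gg1$ and we obtain
\begin{equation}\label{rho-mu}
\rho_t\ll\mu_t^{1/2},\qquad\text{and}\qquad\rho_t^\nu d_t^{1-1/p}\ll\mu_t^{\sigma/2}\quad\text{if }p\le1.
\end{equation}
For $p>1/\nu$ we have $\mu_t\ll|t|^\gamma$, and Theorem \ref{thm-plain} applies. For $p\le1/\nu$ we have $\sigma\le1$, so $\mu_t^{\sigma/2}\ll\mu_t^{1/2}\ll|t|$ by \eqref{herglotz}, and it applies again. \qed

\section{Examples}\label{sec-ex}

Both examples below have the form $E(z)=C\prod_{w\in W}(1-z/\bar w)$, where $W\subset\U$ is infinite and $\sum_{w\in W}|z-\bar w|^{-1}$ is bounded in $\overline\U$. For such functions $E'/E\in H^\infty(\U)$. By a theorem of A. Baranov \cite[Theorem 3.2]{Bar} (see also \cite[Theorem 1]{GL}), this implies that $\H(E^2)$ is closed under differentiation. Moreover,
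\begin{equation}\label{phase}
\p'(x)=\sum_{w\in W}\frac{\im w}{|x-w|^2}
\end{equation}
is bounded, while $\p$ is unbounded. Hence $\int_\R\sin^2(2\p)\,\d x\gg\int_\R\sin^2(2\p)\p'\,\d x=\infty$, and so $AB\notin\H(E^2)$.

\subsection{An Exceptional Set of Nodes}\label{sec-exc}
Let
$$
E(z)=\prod_{n\ge1}\frac{n^4-(z+i)^2}{n^4+1},
$$
which corresponds to $W=\{\pm n^2+i:n\ge1\}$. As $y\to\infty$,
$$
-\log\Theta(iy)=\sum_{n\ge1}\log\frac{n^4+(y+1)^2}{n^4+(y-1)^2}\simeq\sum_{n\ge1}\frac{y}{n^4+y^2}\simeq y^{-1/2}.
$$
Therefore
$$
\frac{K_2(iy,iy)}{|B(iy)|^4}=\frac{4\,(1-\Theta(iy)^4)}{\pi y\,(1-\Theta(iy))^4}\simeq y^{1/2}.
$$
By Theorem \ref{thm-iff}, no ordering or grouping of the zeros of $B$ makes \eqref{formula} valid on all of $\H(E^2)$.

\subsection{Proof of Theorem \ref{thm-sharp}}
Recall that $\sigma>1$. Let $c=\pi\cot(\pi/(2\nu))>0$ and define $\beta\in(0,1)$ by $1/\beta-\beta=c$.
\smallskip

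\noindent{\it Step 1. Construction of $E$.}
For $k\ge3$ and a large number $\lambda=\lambda_k$ put $R=R_k=\lambda^\sigma/k$ and
$$
W_k=\{iR/\lambda,\ -2cR+i\lambda R\}\cup\{j\lambda+i:\ j\in\Z,\ 0<|j|\le R\},
$$
$$
\Theta_k(z)=\prod_{w\in W_k}\frac{z-w}{z-\bar w},\qquad D_k(z)=\sum_{w\in W_k}\frac1{|z-\bar w|}.
$$
If $k$ is fixed and $\lambda\to\infty$, then $R/\lambda\to\infty$ and $\lambda^{-1}\log R\to0$. Hence $D_k\to0$ and $\Theta_k\to1$ locally uniformly (each of the first two factors tends to $-1$), and eventually $D_k\le2$ in $\overline\U$.

We choose the parameters inductively. Given $\lambda_j$ for $j<k$, there is $C_k\ge1$ such that
$$
\Big|\prod_{j<k}\Theta_j(z)-1\Big|+\sum_{j<k}D_j(z)\le \frac{C_k}{|z|}\qquad(|z|\ge C_k).
$$
Choose $T_k\ge3kC_k$ so that $\omega\ge k^2$ on $[T_k,\infty)$ and, if $k>3$, $T_k\ge2R_{k-1}$. Then choose $\lambda_k\ge e^k$ so large that $R_k/\lambda_k\ge T_k$, that $D_k\le2$ in $\overline\U$, and that
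$$
|\Theta_k(z)-1|+D_k(z)\le\frac{2^{-k}}{kT_k}\qquad(|z|\le T_k).
$$
It follows that $\sum_kD_k\le3$ in $\overline\U$, and that $Z_k=\prod_{j\ne k}\Theta_j$ satisfies
\begin{equation}\label{Z}
|Z_k(z)-1|\le\frac1k\min\Big\{1,\frac{R_k}{\lambda_k|z|}\Big\}\qquad(T_k\le|z|\le T_{k+1}).
\end{equation}
Let $W=\bigcup_kW_k$, and choose the constant $C$ in the definition of $E$ so that $\Theta=-\prod_k\Theta_k$. As noted above, $\H(E^2)$ is closed under differentiation, $\p'$ is bounded and $AB\notin\H(E^2)$.

From now on $k$ is large, and implied constants do not depend on $k$. We write $\Theta=U_1U_2VZ_k$, where
$$
U_1(z)=\frac{z-iR/\lambda}{z+iR/\lambda},\qquad U_2(z)=\frac{i\lambda R-z-2cR}{i\lambda R+z+2cR},\qquad V(z)=\prod_{0<|j|\le R}\frac{z-j\lambda-i}{z-j\lambda+i}.
$$
Let $\delta(z)$ be the distance from $z$ to the set $\{j\lambda:0<|j|\le R\}$. If $\delta(z)\ge2$, the logarithm of the $j$th factor of $V$ is $-2i/(z-j\lambda)+O(|z-j\lambda|^{-3})$. The partial fraction expansion of the cotangent then gives
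\begin{equation}\label{V}
V(z)=\exp\Big\{-\frac{2\pi i}{\lambda}\cot\frac{\pi z}{\lambda}+\frac{2i}{z}+O\big(\delta(z)^{-2}\big)\Big\}\qquad(|z|\le R,\ |\im z|\le\lambda,\ \delta(z)\ge2).
\end{equation}

\noindent{\it Step 2. The lower bound at the nodes.}
Let $t$ be a node with $T_k\le|t|\le T_{k+1}$, and let $\delta=\delta(t)$. We claim that $\delta\ll(k|t|)^{1/\sigma}$. By \eqref{phase} this gives the required bound
$$
\p'(t)\ge\frac1{1+\delta^2}\gg k^{-2}|t|^{-2/\sigma}\ge\frac{|t|^{-2/\sigma}}{\omega(|t|)}.
$$
To prove the claim we may assume that $\delta\ge2$. At the point $t$ the four factors $U_1,U_2,V,Z_k$ are unimodular and their product is $1$. So the distance from any one of them to $1$ is at most the sum of the other three distances. Let $\eta\in(0,1)$ be a small constant.

If $|t|<\eta R$, then $|U_1(t)-1|\simeq\min\{1,R/(\lambda|t|)\}$ and $|U_2(t)-1|\ll1/\lambda$. For $\eta$ small enough, \eqref{Z} then yields $|V(t)-1|\gg\min\{1,R/(\lambda|t|)\}$. On the other hand, $|V(t)-1|\ll1/\delta$ by \eqref{V}. Hence
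$$
\delta\ll1+\lambda|t|/R\le1+\lambda(|t|/R)^{1/\sigma}=1+(k|t|)^{1/\sigma}.
$$

If $\eta R\le|t|\le\lambda R$, then $\delta\le\lambda=(kR)^{1/\sigma}\ll(k|t|)^{1/\sigma}$.

If $|t|>\lambda R$, then $|U_2(t)-1|\gg1$ and $|U_1(t)-1|\le2\lambda^{-2}$, so $|V(t)-1|\gg1$. Since $|V(t)-1|\le\sum_j2/|t-j\lambda|\ll1/\delta+\lambda^{-1}\log R$, we get $\delta\ll1$. This proves the claim.
\smallskip

\noindent{\it Step 3. Sums over blocks of nodes.}
Put $n=\lfloor\beta R/\lambda\rfloor$ and $L=\lfloor R/(\lambda\log k)\rfloor$. As $k\to\infty$ we have $L=o(n)$ and, since $\lambda\ge e^k$, also $\log L\simeq\log\lambda$. For $1\le l\le2L$ consider the adjacent rectangles
$$
\Delta_l=\{\lambda(n+l+\xi):\ |\re\xi|\le\tfrac12,\ |\im\xi|\le1\}.
$$
On $\pm\partial\Delta_l$ we have $z/R=\pm\beta+o(1)$, uniformly in $l$, and so
$$
U_1(z)U_2(z)=1+\frac{2i}{\lambda}\Big(\frac zR+2c-\frac Rz+o(1)\Big)=1+\frac{2i}{\lambda}\big(c_\pm+o(1)\big),
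$$
where $c_+=c$ and $c_-=3c$. Together with \eqref{Z} and \eqref{V} this gives
\begin{equation}\label{local}
\frac{B(z)}{E(z)}=\frac i2\big(1-\Theta(z)\big)=\frac1\lambda\Big(c_\pm-\pi\cot\frac{\pi z}{\lambda}+o(1)\Big)\qquad(z\in\pm\partial\Delta_l).
\end{equation}
The zeros of $c_\pm-\pi\cot\pi\xi$ are real and are not half-integers. We integrate over the boundary of $\{|\re\xi|\le\frac12,\ |\im\xi|\le1\}$. The vertical sides cancel, and moving the horizontal sides to infinity we find
$$
r_\pm:=\frac1{2\pi i}\oint\frac{\d\xi}{(c_\pm-\pi\cot\pi\xi)^\nu}=\frac1\pi\im\,(c_\pm-i\pi)^{-\nu}.
$$
Since $\arg(c+i\pi)=\pi/(2\nu)$, we have $r_+=\pi^{-1}|c+i\pi|^{-\nu}>|r_-|$.

Let $f\in L^p(\R)$ be a rational function whose poles are simple and lie in $\{\bar w:w\in W_k\}$. Then $F=fE^\nu$ is entire and $F^*/E^\nu=f^*\Theta^\nu$ has no poles in $\overline\U$, so $F\in\H^p(E^\nu)$ and $\|F\|=\|f\|_p$. Suppose that there are an interval of integers $J\subset[1,2L]$, numbers $v_l>0$ and a constant $\epsilon\in\{0,1\}$ such that, uniformly for $l\in J$,
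\begin{equation}\label{test}
f=v_l(1+o(1))\ \text{ on }\partial\Delta_l,\qquad f=v_l(\epsilon+o(1))\ \text{ on }-\partial\Delta_l.
\end{equation}
We integrate $h(w)/(z_0-w)$, where $h=f\,(E/B)^\nu$, over the boundaries of $\Delta_l$ and $-\Delta_l$. By \eqref{local},
$$
\sum_{t\in\Delta_l\cup(-\Delta_l)}h_t(z_0)=-\frac{\lambda^{\nu+1}}{\beta R}\,v_l\,\big(r_+-\epsilon r_-+o(1)\big).
$$
The nodes in the rectangles $\pm\Delta_l$, $l\in J$, are exactly those with $R'<|t|\le R''$, for suitable $R'$ and $R''$. Since $B(z_0)\ne0$, we conclude that
\begin{equation}\label{ratio}
\frac{|\I_{R''}F(z_0)-\I_{R'}F(z_0)|}{\|F\|}\gg\Xi_k:=\frac{\lambda^{\nu+1}}{R\,\|f\|_p}\sum_{l\in J}v_l.
\end{equation}

\noindent{\it Step 4. Choice of the test function.}
Put $X=(z+i)/\lambda-n$. For $0\le j\le L$, the function $1/(X+j)$ has its pole at $\bar w_j$, where $w_j=\lambda(n-j)+i\in W_k$. We have $X=l+O(1)$ on $\partial\Delta_l$ and $|X|\simeq n$ on $-\partial\Delta_l$. Since $L=o(n)$, condition \eqref{test} holds in each of the following cases, with $\epsilon=1$ in the first and $\epsilon=0$ in the others.

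(i) If $p\ge2$, take $f=i\lambda R/(z+2cR+i\lambda R)$, $J=[1,L]$ and $v_l=1$. Then $\|f\|_p\simeq(\lambda R)^{1/p}$ and
$$
\Xi_k\gg\frac{\lambda^{\nu-1/p}}{R^{1/p}\log k}=\frac{k^{1/p}}{\log k}.
$$

(ii) If $1<p<2$, take $f=\sum_{j=1}^L(X+j)^{-1}$, $J=[L,2L]$ and $v_l=\sum_{j=1}^L(l+j)^{-1}\simeq1$. The unit masses at the points $w_j$ form a Carleson measure with an absolute constant. So for $\phi\in L^{p'}(\R)$,
$$
\Big|\int_\R\phi\bar f\,\d x\Big|=2\pi\lambda\Big|\sum_{j=1}^LP_+\phi(w_j)\Big|\ll\lambda L^{1/p}\|\phi\|_{p'}.
$$
Hence $\|f\|_p\ll\lambda L^{1/p}$ and
$$
\Xi_k\gg\frac{\lambda^\nu L^{1-1/p}}{R}\gg\frac{\lambda^{\nu-1+1/p}}{R^{1/p}\log k}=\frac{k^{1/p}}{\log k}.
$$

(iii) If $p=1$, take $f=L/(X(X+L))$, $J=[\sqrt L,L]$ and $v_l=L/(l(l+L))\simeq1/l$. Then $\|f\|_1\ll\lambda\log(\lambda L)$ and
$$
\Xi_k\gg\frac{\lambda^\nu}{R}\,\frac{\log L}{\log(\lambda L)}\gg k.
$$

(iv) If $1/\nu<p<1$, take $f=\prod_{j=1}^\nu(X+j)^{-1}$, let $J$ consist of the single integer $l=\lceil\log k\rceil$, and let $v_l=l^{-\nu}$. Then $\|f\|_p^p\le\lambda\int_\R\prod_{j=1}^\nu|\xi+j|^{-p}\,\d\xi\ll\lambda$ and
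$$
\Xi_k\gg\frac{\lambda^{\nu+1-1/p}}{R(\log k)^\nu}=\frac{k}{(\log k)^\nu}.
$$

In every case $\Xi_k\to\infty$. By \eqref{ratio}, the continuous functionals $F\mapsto\I_yF(z_0)$, $y>0$, are not uniformly bounded on $\H^p(E^\nu)$. The Banach--Steinhaus theorem, which is valid in complete quasi-normed spaces, provides $F\in\H^p(E^\nu)$ with $\sup_y|\I_yF(z_0)|=\infty$. \qed

\end{document}
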